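\documentclass[reprint,amsmath,amssymb,aps,pre]{revtex4-1}
\usepackage{bm}
\newcommand{\new}{\nonumber\\}
\newcommand{\s}{\mathcal{S}}
\newcommand{\hp}{\hat{\varphi}}
\newcommand{\tp}{\tilde{\varphi}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\nb}[1]{\left[\!\left[ #1\right]\!\right]}
\newcommand{\con}{S_{\rm conf}}

\begin{document}

\title{Large-dimensional solution of the mean field theory of the swap Monte Carlo algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Exchanging the sizes of particles moves the dynamical glass transition to a higher density. The replica theory of this shift has so far been limited to binary mixtures and to trial distributions. We solve it for large dimension $d$, without a trial distribution, for discrete and continuous mixtures. For additive hard spheres of polydispersity $\delta\ll1/d$, the relative shift is $(c/d)\,\Gamma\,{\rm mmse}(\Gamma)$. Here $c\simeq0.88$, $\Gamma\simeq0.59\,d^3\delta^2$, and ${\rm mmse}$ is the minimum mean square error for estimating a standardized diameter in Gaussian noise. It follows that a Gaussian size distribution is optimal, that the shift of a binary mixture is not monotonic in the size ratio, and that all continuous distributions saturate at the same value $c/d$. The shift is at most of order $1/d$ for broader additive mixtures whose species vitrify together. We then construct a non-additive mixture for which the ratio of the two transition densities can be calculated at $d=\infty$ and can be made arbitrarily large. Finally, we obtain the effective mixing entropy of a polydisperse glass.
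\end{abstract}

\maketitle

\section{Introduction}

A liquid that is compressed without crystallizing relaxes more and more slowly, until it forms a glass~\cite{berthier2011}. In the random first order transition theory~\cite{ktw}, the slowing down is first controlled by a dynamical transition at a packing fraction $\varphi_d$, where metastable states appear. For hard spheres in large dimension $d$, the replica liquid theory gives $2^d\varphi_d/d\simeq4.807$~\cite{parisi2010,kpz,kpuz}, and the dynamical equations give the same value~\cite{mkz}.

The swap Monte Carlo algorithm (swap MC) adds exchanges of diameters to the usual displacements~\cite{grigera}. For suitable mixtures it shortens equilibration by many orders of magnitude~\cite{ninarello}. Ikeda, Zamponi and Ikeda~\cite{izi} explained this by a shift of the dynamical transition. Building on Refs.~\cite{coluzzi,note}, they let the replicas of a particle belong to different species. For the equimolar binary Mari-Kurchan (MK) model~\cite{mk} in $d=3$, they found that the gain
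\begin{align}
h\equiv\frac{\varphi_d^{\rm swap}}{\varphi_d^{\rm mc}}-1
\end{align}
over the standard algorithm (standard MC) is positive and grows with the size ratio. Their calculation uses Gaussian cages, a factorization of positions and species, and a spin glass form for the species, and the equations are solved numerically. The same scheme was later applied to ordinary binary hard spheres~\cite{iz2019}. A shift was also obtained from mode coupling theory~\cite{szamel} and from the stability of particles with variable radii~\cite{brito}. The large-$d$ theories of mixtures of Refs.~\cite{imyi,kim} forbid exchanges. The recent theory of Ref.~\cite{iz2026} is associated with a different dynamics, in which particles are inserted and deleted.

These works do not tell how large the gain can be, or which mixture achieves it. Berthier, Charbonneau and Kundu~\cite{bck} simulated continuous mixtures up to $d=8$. They observed that $h$ saturates with the polydispersity, and that it does so earlier in higher dimension. They pointed out that no theory predicted this, and they extrapolated the saturated gain to $h\approx0.037$ at $d=\infty$.

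In this work, we optimize the replicated free energy at large $d$ without the three approximations listed above. For additive mixtures we obtain the leading term of $h$ as an explicit functional of the size distribution. It yields the saturation, identifies the best distribution, and shows that the saturated gain vanishes as $1/d$. We also show that non-additive mixtures are not subject to this limit.

The paper proceeds as follows. Section~\ref{sec:sketch} gives the assumptions and the main results, and Sec.~\ref{sec:model} defines the model. We calculate the free energy in Sec.~\ref{sec:free} and the transition points in Sec.~\ref{sec:phase}. Section~\ref{sec:nonadd} treats non-additive mixtures, and Sec.~\ref{sec:conf} the configurational entropy. We conclude in Sec.~\ref{sec:summary}.

\section{Sketch of the framework}
\label{sec:sketch}

A glass state is described by $m$ replicas, whose particles form molecules containing one particle of each replica~\cite{monasson,parisi2010}. The dynamical transition is the lowest density at which such a solution exists for $m\to1$. As in Ref.~\cite{izi}, we associate a class of molecules with each algorithm.
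\begin{itemize}
\item For the standard MC, all members of a molecule are of the same species.
\item For the swap MC, their species are arbitrary. Only the composition of each replica is fixed.
\end{itemize}
We take this correspondence as the definition of $\varphi_d^{\rm mc}$ and $\varphi_d^{\rm swap}$. We assume that the distribution of molecules is invariant under translations, rotations and permutations of the replicas, and we continue analytically in $m$. Our results are thus asymptotic results of replica theory, with the same status as those of Refs.~\cite{kpz,kpuz}. They are not theorems on the Markov chains.

The physical picture is the following. A cage is made of $O(d)$ neighbors, which are adapted to the diameter of the caged particle. The cage therefore holds a noisy record of this diameter, with a relative error of order $d^{-3/2}$. With swaps, the particle can take any diameter compatible with the record. A looser cage keeps a poorer record and leaves more entropy to the diameter. This favors loose cages and delays the transition.

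For an additive mixture with polydispersity $\delta\ll1/d$, we find
\begin{align}
h&=\frac{c}{d}\,\Gamma\,{\rm mmse}(\Gamma)+o(1/d),\qquad
\Gamma=\frac{\gamma_d}{4}\,d^3\delta^2,
\label{eq:main}
\end{align}
with $c\simeq0.88$ and $\gamma_d\simeq2.35$. The shape of the size distribution enters only through
\begin{align}
{\rm mmse}(\Gamma)=\E\,{\rm Var}\big(x\,\big|\,\sqrt{\Gamma}\,x+Z\big).
\label{eq:mmse}
\end{align}
Here $x$ is a random diameter, rescaled to zero mean and unit variance, and $Z$ is an independent standard Gaussian variable. Equation~(\ref{eq:general}) extends this result to $\delta=O(1/d)$.

The factor $1/d$ arises because the diameter is one variable, while the position has $d$ components. This suggests using species labeled by $kd$ variables. For such a mixture, with a non-additivity parameter $\omega$, we find at $d=\infty$
\begin{align}
\min\left\{1+\frac k2,\ e^{\omega^2/4}\right\}\le
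\frac{\varphi_d^{\rm swap}}{\varphi_d^{\rm mc}}<1+k .
\label{eq:main2}
\end{align}
The ratio itself is given by Eq.~(\ref{eq:ratio}).

\section{Model}
\label{sec:model}

We consider $N$ particles in a periodic volume $V$, with $\rho=N/V$. In the MK model, a configuration is allowed if
\begin{align}
|\bm{x}_i-\bm{x}_j+\bm{\Lambda}_{ij}|>\sigma_{ij}\quad\text{for all } i<j,
\end{align}
where the quenched shifts $\bm{\Lambda}_{ij}$ are independent and uniform in the box. We take $N\to\infty$ before $d\to\infty$.

Except in Sec.~\ref{sec:nonadd}, the mixture is additive:
\begin{align}
\sigma_{ij}=\ell\left(1+\frac{\eta_i+\eta_j}{d}\right).
\end{align}
The reduced sizes $\eta_i$ have a distribution $P$ with zero mean, so that $\ell$ is the mean diameter. The distribution can be discrete or continuous and can depend on $d$, but its support stays in a bounded interval. The polydispersity and the reduced density are
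\begin{align}
\delta=\frac2d\sqrt{{\rm Var}\,\eta},\qquad \hp=\frac{\rho\,\Omega\,\ell^d}{d},
\end{align}
where $\Omega$ is the volume of the unit ball. We call the mixture narrow, and write $\delta\ll1/d$, if the support of $P$ shrinks to a point as $d\to\infty$. Unbounded shapes, such as the Gaussian, are understood to be cut off far in their tails.

\section{Free energy calculation}
\label{sec:free}

A molecule $X$ is specified by the displacements $\bm{u}^a$ from its center, with $\sum_a\bm{u}^a=0$, and by the sizes $\eta^a$, $a=1,\dots,m$. Up to a constant, the replicated entropy per particle is the stationary value of~\cite{mk,izi}
\begin{align}
\s_m[p]=-\int p\log p-\frac{\rho}{2}\iint p(X)\,p(X')\,B(X,X').
\label{eq:functional}
\end{align}
Here $p$ is a probability density, and $B$ is the volume of the separations at which two molecules overlap in at least one replica.

For the standard MC, $\eta^a=\eta$ for all $a$, and the reference measure for the size is $P$. For the swap MC, we average the partition function over the $N!$ assignments of the sizes to the particles. The reference measure is then $P^{\otimes m}$. In both cases, each $\eta^a$ must have the distribution $P$.

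Equation~(\ref{eq:functional}) holds for the MK model in any $d$. It also describes ordinary hard spheres at large $d$ and finite $\hp$, where the higher virial terms are exponentially small~\cite{parisi2010}.

\subsection{Large-dimensional form}

By rotational invariance, $p$ depends on the displacements through $\alpha^{ab}=d\,\bm{u}^a\cdot\bm{u}^b/\ell^2$. The Jacobian is proportional to $(\det'\alpha)^{(d-m)/2}$~\cite{kpz}, where $\det'$ is the determinant on the vectors of zero sum. We write $\Pi^{ab}=\delta^{ab}-1/m$ for the projector on these vectors.

Let the separation of two molecules be $\ell(1+y/d)\hat{\bm{r}}$, so that the volume element is $\Omega\ell^de^ydy$. For a random direction $\hat{\bm{r}}$, the variables $Z^a=-(d/\ell)\,\hat{\bm{r}}\cdot(\bm{u}^a-\bm{u}'^a)$ become Gaussian with covariance $\alpha+\alpha'$. Replica $a$ overlaps if
\begin{align}
y<Z^a-\tfrac12(\alpha+\alpha')^{aa}+\eta^a+\eta'^a .
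\end{align}
Integrating over $y$ and averaging over the orientations gives
\begin{align}
\rho B&=d\hp\left[G(\alpha+\alpha',\bm{\eta}+\bm{\eta}')+G_1/d+\cdots\right],\new
G(\alpha,\bm{\eta})&=\E\max_a\, e^{Z^a-\alpha^{aa}/2+\eta^a},
\end{align}
where, in the second line, $Z$ has covariance $\alpha$. We will not need the form of $G_1$.

The function $G$ depends on $\alpha$ only through $\alpha^{aa}+\alpha^{bb}-2\alpha^{ab}$, because the choice of the molecular center is arbitrary. For $\alpha=\Pi\,{\rm diag}(\Delta_a)\,\Pi$, we may therefore take the $Z^a$ independent with variances $\Delta_a$. This gives
\begin{align}
G&=\int dy\,e^y\Big[1-\prod_aQ(y-\eta^a;\Delta_a)\Big],\new
Q(y;\Delta)&=\Phi\left(\frac{y+\Delta/2}{\sqrt\Delta}\right),
\label{eq:G}
\end{align}
where $\Phi$ is the standard Gaussian distribution function. A single replica satisfies
\begin{align}
\int dy\,e^y\left[1-Q(y-\eta;\Delta)\right]=e^\eta .
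\label{eq:one}
\end{align}
We also define
\begin{align}
F_m(\Delta)&=\int dy\,e^y(1-Q^m)=1+(m-1)F(\Delta)+\cdots,\new
F(\Delta)&=-\int dy\,e^y\,Q\log Q .
\end{align}
Appendix~\ref{app:int} shows that $F'>0$ and $F''<0$.

\subsection{Standard Monte Carlo algorithm}

At leading order, a molecule of size $\eta$ has $\alpha=A(\eta)\Pi$, where $A(\eta)$ is its cage size. We call this distribution $p_0$. Up to a constant, the glass entropy $s=\partial_m\s_m|_{m=1}$ is $d\,s_0+O(1)$, with
\begin{align}
s_0=\frac12\int P(d\eta)\Big\{\log A(\eta)-\nb{F}\Big\}.
\label{eq:s0}
\end{align}
The double bracket denotes the sum over the neighbors of a particle of size $\eta$,
\begin{align}
\nb{f}=\hp\int P(d\eta')\,e^{\eta+\eta'}f\,\Big|_{\Delta=A(\eta)+A(\eta')} .
\end{align}
The stationarity condition is the equation of Kim and Ikeda~\cite{kim},
\begin{align}
\frac{1}{2A(\eta)}=\nb{F'} .
\label{eq:cage}
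\end{align}
The cage of one particle is stable at fixed surroundings if
\begin{align}
R(\eta)\equiv\frac{1}{2A(\eta)^2}+\nb{F''}>0 .
\label{eq:R}
\end{align}

We say that the species vitrify together if, down to and including the transition density, $A(\eta)$ is finite and smooth and $R(\eta)$ is bounded away from zero on an interval containing the support of $P$. We restrict ourselves to this case.

For one component, $\Delta=2A$ and Eq.~(\ref{eq:cage}) reads $1/\hp=\Delta F'(\Delta)$. The maximum of the right hand side gives $\hp_d\simeq4.807$ at $\Delta_d\simeq1.1534$~\cite{kpuz}. At this point $R=1/\Delta_d^2>0$. By continuity, the species vitrify together whenever the support of $P$ is small enough, and in particular for all narrow mixtures.

\subsection{Swap Monte Carlo algorithm}

The two algorithms first differ in the $O(1)$ term of the entropy. At this order the cages are not Gaussian. We shall see that the corresponding corrections cancel in the difference, except for one that can be calculated.

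We expand around $p_0$ by writing
\begin{align}
\eta^a=\bar\eta+\frac{\xi_a}{\sqrt d},\qquad
\alpha=A(\bar\eta)\Pi+\frac{e}{\sqrt d},
\label{eq:scaling}
\end{align}
with $\sum_a\xi_a=0$. The joint distribution of $(\bar\eta,\xi,e)$ is left free. The scaling of $\xi$ is justified below, where its stiffness is found to be positive. The standard MC is the special case $\xi=0$.

The composition constraint fixes the distribution of $\bar\eta$. For a smooth function $f$, expanding $m^{-1}\sum_af(\eta^a)$ around $\bar\eta$ and averaging gives
\begin{align}
\av{f(\bar\eta)}=\int Pf-\frac{\av{f''(\bar\eta)\sum_a\xi_a^2}}{2md}+O(d^{-3/2}).
\label{eq:constraint}
\end{align}

Next we introduce the entropy of one molecule in the field of $p_0$,
\begin{align}
W(\alpha,\bm{\eta})&=\frac12\log{\det}'\alpha\new
&\quad-\hp\int P(d\eta')\,G\big(\alpha+A(\eta')\Pi,\bm{\eta}+\eta'\big).
\end{align}
When all sizes equal $\eta$, the profile $A(\eta)$ makes $W$ stationary in $\alpha$. The stationary value is
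\begin{align}
w(\eta)=\frac{m-1}{2}\log A(\eta)-\nb{F_m}.
\end{align}
Substituting $p=p_0+(p-p_0)$ in the interaction term of Eq.~(\ref{eq:functional}), we obtain
\begin{align}
\s_m&=H[p]+d\av{W}+C\new
&\quad-\frac{d\hp}{2}\iint(p-p_0)(p-p_0)\,G+O(d^{-1/2}).
\label{eq:split}
\end{align}
Here $H[p]$ is the entropy of $e$ and of the sizes. The term $C$ contains the interaction of $p_0$ with itself, the correction $G_1$, and the factor $(\det'\alpha)^{-m/2}$ of the Jacobian. All of these can be evaluated on $p_0$, so $C$ is the same for the two algorithms.

Consider the second line of Eq.~(\ref{eq:split}). By Eq.~(\ref{eq:constraint}), it is at order one a quadratic form in the conditional means of $\xi$ and $e$ at given $\bar\eta$. Replica symmetry implies that the mean of $\xi$ vanishes and that the mean of $e$ is proportional to $\Pi$. This term thus describes a collective change of the profile $A(\eta)$. It does not involve $\xi$, and it vanishes at the stationary point.

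It remains to expand $W$. The term linear in $e$ vanishes by stationarity, and the term linear in $\xi$ vanishes because $\sum_a\xi_a=0$. The vector $\xi$ belongs to the $(m-1)$-dimensional irreducible representation of the permutation group. At second order, it therefore couples only to the component of $e$ in this representation,
\begin{align}
e=\Pi\,{\rm diag}(\varepsilon_a)\,\Pi,\qquad\sum_a\varepsilon_a=0 .
\end{align}
This component gives each replica its own cage size $A_a=A+\varepsilon_a/\sqrt d$, so that Eq.~(\ref{eq:G}) applies. From $\det'\alpha=(\prod_aA_a)\,m^{-1}\sum_aA_a^{-1}$, we find
\begin{align}
\frac d2\log\frac{\det'\alpha}{A^{m-1}}=-\frac{m-2}{4mA^2}\sum_a\varepsilon_a^2+O(d^{-1/2}).
\end{align}
On vectors of zero sum, the Hessian of Eq.~(\ref{eq:G}) reduces to the difference between its diagonal and off-diagonal elements in replica space. After summing over the neighbors, this difference is
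\begin{align}
K_{ij}=\nb{\int dy\,e^y\left(Q^{m-2}Q_iQ_j-Q^{m-1}Q_{ij}\right)}.
\end{align}
The subscripts $i,j\in\{\eta,\Delta\}$ denote the derivatives $-\partial_y$ and $\partial_\Delta$. Using Eq.~(\ref{eq:constraint}) with $f=w$, the part of $d\av{W}$ that contains $\xi$ or $\varepsilon$ is
\begin{align}
-\frac12\sum_a\Big\langle&\Big(K_{\eta\eta}+\frac{w''}{m}\Big)\xi_a^2+2K_{\eta\Delta}\,\xi_a\varepsilon_a\new
&+\Big(K_{\Delta\Delta}+\frac{m-2}{2mA^2}\Big)\varepsilon_a^2\Big\rangle .
\label{eq:quad}
\end{align}

We now optimize the distribution of $e$ at fixed sizes. This amounts to a Gaussian integral. Its determinant is a smooth function of $\bar\eta$ alone. By Eq.~(\ref{eq:constraint}), it contributes equally to the two algorithms up to $O(1/d)$. Completing the square in Eq.~(\ref{eq:quad}) leaves
\begin{align}
&\s_m^{\rm swap}-\s_m^{\rm mc}\new
&\ =\mathop{\rm ext}_g\av{-\log g-\frac d2\gamma_m(\bar\eta)\sum_a(\eta^a-\bar\eta)^2}_g
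\label{eq:diff}
\end{align}
up to $O(d^{-1/2})$. Here $g$ is the density of the sizes with respect to $P^{\otimes m}$, all of its marginals are $P$, and
\begin{align}
\gamma_m=K_{\eta\eta}+\frac{w''}{m}-\frac{K_{\eta\Delta}^2}{K_{\Delta\Delta}+(m-2)/(2mA^2)} .
\label{eq:gammam}
\end{align}

At $m=1$, differentiating Eq.~(\ref{eq:one}) gives $\int dy\,e^yQ_{\eta\eta}=-1$ and $\int dy\,e^yQ_{\eta\Delta}=\int dy\,e^yQ_{\Delta\Delta}=0$. We also have $w=w''=-\nb{1}$, which cancels the term $Q_{\eta\eta}$. The stiffness of the size, $\gamma=\gamma_1$, is therefore
\begin{align}
\gamma(\eta)&=J_{\eta\eta}+\frac{J_{\eta\Delta}^2}{1/(2A^2)-J_{\Delta\Delta}},\new
J_{ij}&=\nb{\int dy\,e^y\,\frac{Q_iQ_j}{Q}} .
\label{eq:gamma}
\end{align}
Appendix~\ref{app:int} shows that $J_{\eta\eta}=1/A$ and that the denominator exceeds $R/2$. Thus $1/A\le\gamma<\infty$, which justifies Eq.~(\ref{eq:scaling}). The second term of $\gamma$ comes from the correlation between the size of a replica and its cage, and a factorized ansatz omits it. Appendix~\ref{app:check} checks Eq.~(\ref{eq:gamma}) by another method.

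\subsection{Optimization over the sizes}

Define $\theta(\eta)$ by $\theta'=\sqrt{\gamma_m}$, and let $\theta^a=\theta(\eta^a)$. Up to cubic terms, which are $O(d^{-1/2})$, the quadratic form in Eq.~(\ref{eq:diff}) is $(d/2)\sum_a(\theta^a-\bar\theta)^2$. We decouple it with
\begin{align}
e^{-\frac d2\sum_a(\theta^a-\bar\theta)^2}=\sqrt{\frac{m}{2\pi}}\int dY\prod_ae^{-(Y-\sqrt d\,\theta^a)^2/2},
\end{align}
and we impose the marginals with a Lagrange multiplier $\log z(\eta)$. The optimal density is
\begin{align}
g\propto\int dY\prod_az(\eta^a)\,e^{-(Y-\sqrt d\,\theta^a)^2/2}.
\label{eq:g}
\end{align}
Equation~(\ref{eq:diff}) becomes the extremum over $z$ of
\begin{align}
&\log\left\{\sqrt{\frac{m}{2\pi}}\int dY\left[\int P\,z\,e^{-(Y-\sqrt d\,\theta)^2/2}\right]^m\right\}\new
&\qquad-m\int P\log z .
\end{align}

At $m=1$, this expression is $\log\int Pz-\int P\log z$. It is stationary at $z=1$, and it does not depend on $\theta$. Only the explicit dependence on $m$ therefore contributes to the derivative, which equals
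\begin{align}
\frac12\log(2\pi e)+\int dY\,\pi(Y)\log\pi(Y).
\end{align}
Here $\pi(Y)$ is the density of
\begin{align}
Y=\sqrt d\,\theta(\eta)+Z,\qquad\theta'(\eta)=\sqrt{\gamma(\eta)},
\label{eq:channel}
\end{align}
with $\eta$ drawn from $P$ and $Z$ standard Gaussian. The derivative is minus the mutual information $I$ between $\eta$ and $Y$. We conclude that
\begin{align}
s^{\rm swap}=s^{\rm mc}-I+o(1).
\label{eq:I}
\end{align}
The variable $Y$ is the noisy record of Sec.~\ref{sec:sketch}.

\section{Order parameters and phase diagram}
\label{sec:phase}

\subsection{Shift of the dynamical transition}

If the mean cage profile is held fixed, the entropy of either algorithm has the form $d\,s_0[A]+s_1[A]$. The correction $s_1$ involves only the fluctuations of a single molecule. These stay finite at the transition because $R>0$, so $s_1$ is regular there.

Parametrize the solutions of Eq.~(\ref{eq:cage}) by a variable $\tau$. The density has a minimum at the transition, and a dot denotes $d/d\tau$ at this point. Then $\dot A$ is the zero mode of the Hessian of $s_0$, and it satisfies
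\begin{align}
R(\eta)\dot A(\eta)=-\nb{F''\dot A(\eta')} .
\end{align}
The kernel is positive. By the Perron-Frobenius theorem, the first mode to become unstable can be chosen positive.

We linearize the stationarity condition of $d\,s_0+s_1$ around the transition point of $s_0$, and project it on $\dot A$. The Hessian drops out, and the change $\delta\hp$ of the transition density obeys
\begin{align}
d\,\delta\hp\ \partial_{\hp}\big(\dot A\cdot\partial_As_0\big)+\dot A\cdot\partial_As_1=0 .
\end{align}
Equations~(\ref{eq:s0}) and (\ref{eq:cage}) give $\hp\,\partial_{\hp}(\dot A\cdot\partial_As_0)=-\frac12\int P\dot A/A$. Since the density is stationary in $\tau$, the second term equals $\dot s_1$. We thus need $s_1$ only on the solutions of Eq.~(\ref{eq:cage}), where Eq.~(\ref{eq:I}) applies. Subtracting the shifts of the two algorithms gives
\begin{align}
h=-\frac{2\dot I}{d\int P\dot A/A}+o(1/d).
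\end{align}

The information $I$ depends on $\tau$ through $\theta$. The identity $\pi'(Y)/\pi(Y)=\sqrt d\,\E(\theta|Y)-Y$ gives
\begin{align}
\dot I=-\sqrt d\ \E\left[\dot\theta\,\frac{\pi'(Y)}{\pi(Y)}\right]=d\,\E\,{\rm Cov}(\theta,\dot\theta\,|\,Y),
\end{align}
which is a form of the relation of Guo, Shamai and Verd\'u~\cite{gsv}. Our general result for additive mixtures is then
\begin{align}
h=-\frac{2\,\E\,{\rm Cov}(\theta,\dot\theta\,|\,Y)}{\int P\dot A/A}+o(1/d).
\label{eq:general}
\end{align}

To bound it, write the covariance as $\frac12\E[(\theta_1-\theta_2)(\dot\theta_1-\dot\theta_2)|Y]$, where 1 and 2 are independent samples at given $Y$. The slope of $\dot\theta$ as a function of $\theta$ is $\dot\gamma/2\gamma$. Hence
\begin{align}
h=\frac{c_P}{d}\,M+o(1/d),\qquad M=\E\,{\rm Var}(\sqrt d\,\theta\,|\,Y),
\label{eq:cM}
\end{align}
where $c_P$ lies between the minimum and the maximum of the bounded function
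\begin{align}
c(\eta)=-\frac{\dot\gamma(\eta)/\gamma(\eta)}{\int P\dot A/A}.
\end{align}
Using $Y$ itself to estimate $\sqrt d\,\theta$ gives a mean square error of one, so $M\le1$. Therefore $h=O(1/d)$ for every additive mixture whose species vitrify together. Any further solution of the swap problem could only lower $\varphi_d^{\rm swap}$, and would not affect this upper bound.

\subsection{Narrow mixtures}

For a narrow mixture, $\gamma(\eta)$ and $c(\eta)$ tend to their one-component values $\gamma_d$ and $c$. The channel of Eq.~(\ref{eq:channel}) becomes linear, with signal-to-noise ratio $\Gamma=d\gamma_d{\rm Var}\,\eta$. Then $M=\Gamma\,{\rm mmse}(\Gamma)$, and Eq.~(\ref{eq:cM}) becomes Eq.~(\ref{eq:main}).

The two constants follow from a single integral. Let $v=\sqrt\Delta$, and define
\begin{align}
L(v)&=\int dt\,e^{vt}\,\frac{\Phi'(t)^2}{\Phi(t)},\new
\kappa_n&=\partial_v^n\log L,\qquad\zeta=v-\kappa_1 .
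\label{eq:L}
\end{align}
Substituting Eq.~(\ref{eq:moments}) and $\hp F'=1/\Delta$ into Eq.~(\ref{eq:gamma}) gives
\begin{align}
\gamma=\frac{2}{\Delta}\,\frac{4-\kappa_2}{4-\kappa_2-\zeta^2}.
\label{eq:gammamono}
\end{align}
The transition is at $v\zeta=1$ (Appendix~\ref{app:int}). Using $\partial_v\zeta=1-\kappa_2$ and $\partial_v\kappa_2=\kappa_3$, we find at this point
\begin{align}
c=-\frac{d\log\gamma}{d\log\Delta}
=1-\frac{(1-\kappa_2)(4-\kappa_2)+\kappa_3/(2v)}{(4-\kappa_2)(4-\kappa_2-1/\Delta_d)} .
\label{eq:c}
\end{align}
With $\kappa_2\simeq0.707$ and $\kappa_3\simeq-0.074$, we obtain $\gamma_d\simeq2.35$ and $c\simeq0.88$.

\subsection{Dependence on the size distribution}

Equation~(\ref{eq:main}) has several consequences for narrow mixtures.

\emph{Sign of the gain.} For $0<\Gamma<\infty$, the diameter cannot be recovered exactly from $Y$, so $M>0$. The inequality $\varphi_d^{\rm mc}<\varphi_d^{\rm swap}$ thus holds at large $d$ for every shape of the distribution. For small $\Gamma$, ${\rm mmse}\to1$ and $h\simeq0.52\,d^2\delta^2$, whatever the shape.

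\emph{Optimal distribution.} The Fisher information $\E[(\pi'/\pi)^2]$ of $Y$ equals $1-M$. Stam's inequality~\cite{stam} states that it is at least $2\pi e\,e^{-2H(Y)}=e^{-2I}$, where $H(Y)$ is the differential entropy. Hence
\begin{align}
M\le1-e^{-2I}\le\frac{\Gamma}{1+\Gamma}.
\label{eq:bound}
\end{align}
The second step uses $I\le\frac12\log(1+\Gamma)$. Equality holds throughout if and only if the sizes are Gaussian. The Gaussian is therefore the unique best shape at given $\Gamma$. For $n$ species, $I\le\log n$, so $M\le1-1/n^2$ for any sizes and concentrations.

\emph{Saturation.} Suppose that the distribution consists of a discrete part and a part with a density. Wu and Verd\'u~\cite{wu} proved that $\Gamma\,{\rm mmse}(\Gamma)$ tends to the weight of the latter as $\Gamma\to\infty$. Every distribution with a density therefore reaches the same plateau,
\begin{align}
h\simeq\frac cd\qquad\text{for}\quad d^{-3/2}\ll\delta\ll d^{-1}.
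\label{eq:plateau}
\end{align}

\emph{Binary mixtures.} For an equimolar mixture, $x=\pm1$. We have ${\rm Var}(x|Y)=\cosh^{-2}(\sqrt\Gamma\,Y)$ and $\pi(Y)=\Phi'(Y)e^{-\Gamma/2}\cosh(\sqrt\Gamma\,Y)$, so that
\begin{align}
M=\Gamma e^{-\Gamma/2}\int dY\,\frac{\Phi'(Y)}{\cosh(\sqrt\Gamma\,Y)}\le\Gamma e^{-\Gamma/2}.
\label{eq:binary}
\end{align}
The gain is not monotonic in the size ratio. It peaks at $M\simeq0.48$ near $\Gamma=1.5$, that is, near $\delta=1.6\,d^{-3/2}$. For larger ratios the cage determines the species, and exchanges no longer provide entropy. The overlap of the species between two replicas at the transition is $1-{\rm mmse}(\Gamma)$.

\subsection{Comparison with earlier results}

For a binary mixture, Eq.~(\ref{eq:g}) is the spin glass form postulated in Ref.~\cite{izi}, with a random field of variance $\Gamma$. That part of the ansatz is thus exact at large $d$. The factorization of positions and species is not. It removes the coupling $K_{\eta\Delta}$, and replaces $(\gamma_d,c)$ by $(2/\Delta_d,1)\simeq(1.73,1)$.

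Reference~\cite{izi} reports $\varphi_d^{\rm mc}=1.87$ and $\varphi_d^{\rm swap}=2.02$ for $d=3$ and size ratio $1.4$, that is, $h=0.080$ at $\delta=1/6$. With the factorized constants, Eqs.~(\ref{eq:main}) and (\ref{eq:binary}) give $\Gamma\simeq0.325$ and $h\simeq0.081$. With the full constants, they give $\Gamma\simeq0.441$ and $h\simeq0.088$. The expansion is not controlled at $d=3$, but the first of these values is a useful check, since it involves no adjustable parameter.

The theory also reproduces four trends observed in Ref.~\cite{bck}. The gain is insensitive to the shape of a continuous distribution, it saturates with $\delta$, the saturation occurs earlier at larger $d$, and the plateau decreases with $d$. The agreement is only qualitative. For instance, the measured gain at $d=8$ is about $0.05$, while $c/8\simeq0.11$. Those simulations use ordinary hard spheres, for which the higher virial terms are still large at $d=8$. On the limit $d\to\infty$, the theory disagrees with the extrapolation $h\approx0.037$, because the plateau of Eq.~(\ref{eq:plateau}) tends to zero.

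\section{Non-additive mixtures}
\label{sec:nonadd}

We now construct an MK mixture with a finite gain at $d=\infty$. The idea that extra degrees of freedom destabilize a glass appears in Refs.~\cite{brito,hagh}. The replica treatment of a vector attached to each particle follows Yoshino's theory of patchy colloids~\cite{yoshino}.

Let the species be labeled by a unit vector $\bm{n}\in\mathbb{R}^{kd}$, distributed uniformly, and let
\begin{align}
\sigma_{ij}=\ell\exp\left(\frac{\omega\sqrt{kd}\ \bm{n}_i\cdot\bm{n}_j}{d}\right).
\end{align}
The interactions remain isotropic hard cores, and the contact distances have a relative spread $\omega/d$. A swap exchanges two labels. We keep $k>0$ and $\omega>0$ fixed as $d\to\infty$. The mean excluded volume is $\Omega\ell^de^{\omega^2/2}$, so we define $\tp=\hp\,e^{\omega^2/2}$.

We assume invariance under rotations of the labels. A molecule is then described by $\alpha$ and by the matrix $q^{ab}=\bm{n}^a\cdot\bm{n}^b$, whose Jacobian adds $(kd/2)\log\det q$ to the entropy. Both matrices concentrate at large $d$. By replica symmetry, $\alpha=(\Delta/2)\Pi$ and $q^{ab}=q\in[0,1]$ for $a\ne b$, so that
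\begin{align}
\det q=(1-q)^{m-1}\left[1+(m-1)q\right].
\end{align}

In $G$, the sum $\eta^a+\eta'^a$ is replaced by $\omega\sqrt{kd}\,\bm{n}^a\cdot\bm{n}'^a$. For independently oriented molecules, these variables become Gaussian with covariance $\omega^2(q^{ab})^2$. We write them as $\omega qz_0+\omega\sqrt{1-q^2}\,z_a$, with independent standard Gaussian variables $z_0,\dots,z_m$. The $z_a$ add to the positional noise, and the average over $z_0$ factorizes. This gives
\begin{align}
G=e^{\omega^2/2}F_m(D),\qquad D=\Delta+\omega^2(1-q^2).
\end{align}

For the standard MC, $q=1$ and the labels carry no entropy. We recover the one-component problem, so that $\tp_d^{\rm mc}=\hp_d$. For the swap MC, the derivative at $m=1$ gives
\begin{align}
2s_0=\log\Delta+k\left[q+\log(1-q)\right]-\tp F(D).
\end{align}
The stationarity conditions are
\begin{align}
\frac1\tp=\Delta F'(D),\qquad
q\left(\frac{2\omega^2}{\Delta}-\frac{k}{1-q}\right)=0 .
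\end{align}
The second one has the solution $q=0$, and also $q=1-k\Delta/2\omega^2$ when this is positive. Since $F'$ decreases, the larger $q$ gives the lower density at given $\Delta$. We obtain
\begin{align}
\frac{\varphi_d^{\rm swap}}{\varphi_d^{\rm mc}}&=\frac{\max_\Delta\Delta F'(\Delta)}{\max_\Delta\Delta F'(D(\Delta))},\label{eq:ratio}\\
D(\Delta)&=\begin{cases}
(1+k)\Delta-\dfrac{k^2\Delta^2}{4\omega^2}&\text{if }\Delta\le2\omega^2/k,\\[2mm]
\Delta+\omega^2&\text{otherwise.}
\end{cases}\nonumber
\end{align}

We now derive the bounds of Eq.~(\ref{eq:main2}). We always have $D<(1+k)\Delta$. Taking $\Delta=\Delta_d/(1+k)$ in the denominator gives the upper bound. For the lower bound there are two cases.
\begin{itemize}
\item If $\Delta\le2\omega^2/k$, then $D\ge(1+k/2)\Delta$. Hence $\Delta F'(D)\le DF'(D)/(1+k/2)$.
\item Otherwise, we use $F''/F'<-1/4$, which is shown in Appendix~\ref{app:int}. It gives $\Delta F'(D)\le e^{-\omega^2/4}\Delta F'(\Delta)$.
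\end{itemize}
Both $DF'(D)$ and $\Delta F'(\Delta)$ are at most the numerator of Eq.~(\ref{eq:ratio}), and the lower bound follows.

The upper bound is reached as $\omega\to\infty$. Indeed, $D\to(1+k)\Delta$ uniformly for bounded $\Delta$, while large $\Delta$ does not contribute because $\Delta F'(D)\le\Delta F'(\Delta)\to0$. Each component of the label then counts as one more spatial dimension. By increasing $k$ and $\omega$, the ratio of the transition densities can be made as large as desired.

\section{Configurational entropy}
\label{sec:conf}

We return to additive mixtures, and consider ordinary hard spheres above the dynamical transition. When exchanges are forbidden, the configurational entropy contains the mixing entropy $S_{\rm mix}$. This term stays finite when the species become identical, and it diverges for a continuous distribution~\cite{coluzzi,ozawa2017}. Ozawa and Berthier proposed to replace it by the entropy of a finite effective number of species~\cite{ozawa2017}, and Ref.~\cite{opb} gives a numerical method for the effective mixing entropy. Equation~(\ref{eq:I}) determines it at large $d$.

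Take first a discrete $P$. For indistinguishable particles, the entropy of the species in Eq.~(\ref{eq:functional}) is defined with the counting measure. This adds $S_{\rm mix}$ to $\s_m^{\rm mc}$ and $mS_{\rm mix}$ to $\s_m^{\rm swap}$. Monasson's formula~\cite{monasson}, $\con=(\s_m-\partial_m\s_m)_{m=1}$, then gives
\begin{align}
\con^{\rm swap}=\left(\con^{\rm mc}-S_{\rm mix}\right)+I+o(1).
\end{align}
The mixing entropy is replaced by the information that a cage holds about the size of its occupant. The effective number of species is $e^I$.

Both terms on the right hand side stay finite in the continuous limit. The information $I$ vanishes when the species become identical, and it tends to $S_{\rm mix}$ when they are well separated. For a narrow Gaussian mixture, $I=\frac12\log(1+\gamma d^3\delta^2/4)$, where $\gamma$ is given by Eq.~(\ref{eq:gammamono}) at the density considered.

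\section{Summary and discussion}
\label{sec:summary}

We have solved the replica theory of the swap MC in large dimension without a trial distribution. For additive mixtures, exchanges enter through the mutual information of a scalar Gaussian channel. This gives the shift of the dynamical transition for discrete and continuous size distributions. For narrow mixtures, the relative shift is at most $c/d$ with $c\simeq0.88$, and it is largest for Gaussian sizes. For a non-additive mixture with an extensive number of label components, the shift survives at $d=\infty$ and can be arbitrarily large.

We close with four remarks on the scope of these results.
\begin{itemize}
\item[{\it (i)}] We have not derived the correspondence between molecules and algorithms from the dynamics. It is the hypothesis of Ref.~\cite{izi}, which was tested there by simulation. The theory locates the transition, but it does not give the rate of the exchanges, which can be low for discrete mixtures. In finite $d$, hopping turns both transitions into crossovers~\cite{hopping}.

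\item[{\it (ii)}] In sufficiently broad additive mixtures, the smallest particles stay mobile at the transition~\cite{imyi,kim}. The large-$d$ continuation of the broadest mixtures of Ref.~\cite{bck} may be of this kind. The stiffness $\gamma$ is still positive for the caged particles, so we expect $h\to0$ in this case too. However, Eq.~(\ref{eq:general}) does not cover it.

\item[{\it (iii)}] The MK model in moderate dimension offers a direct test, because it has no higher virial terms. For a fixed shape of the size distribution, plots of $dh$ against $d^3\delta^2$ should approach the curve of Eq.~(\ref{eq:main}).

\item[{\it (iv)}] The result of Sec.~\ref{sec:nonadd} suggests that, once the gain has saturated with polydispersity, it can be increased by adding dimensions to the space of species. A finite sample would contain few pairs of nearby labels, and it would be more practical to update the labels individually. Whether such mixtures resist demixing in three dimensions, without the random shifts, remains open.
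\end{itemize}

\appendix

\section{Integrals and inequalities}
\label{app:int}

Let $v=\sqrt\Delta$ and $t=(y+\Delta/2)/v$. Then
\begin{align}
Q_\eta=-\frac{\Phi'(t)}{v},\qquad Q_\Delta=\frac{v-t}{2v^2}\,\Phi'(t),
\end{align}
and $e^yQ_\Delta=\frac12\partial_y(e^y\partial_yQ)$. An integration by parts gives
\begin{align}
F'=\frac12\int dy\,e^y\frac{Q_\eta^2}{Q}=\frac{e^{-\Delta/2}L(v)}{2v}>0,
\end{align}
and hence
\begin{align}
\frac{F''}{F'}=-\frac{1+v\zeta}{2\Delta}.
\label{eq:F2}
\end{align}
The condition $(\Delta F')'=0$ is therefore $v\zeta=1$.

In this Appendix, $\av{\cdot}$ is the average over $t$ with the weight of Eq.~(\ref{eq:L}). Since $\av{v-t}=\zeta$ and $\av{(v-t)^2}=\zeta^2+\kappa_2$, we have
\begin{align}
\int dy\,e^y\,Q_\eta^2/Q&=2F',\new
\int dy\,e^y\,Q_\eta Q_\Delta/Q&=-\frac{\zeta}{v}\,F',\new
\int dy\,e^y\,Q_\Delta^2/Q&=\frac{\zeta^2+\kappa_2}{2\Delta}\,F'.
\label{eq:moments}
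\end{align}
The first line and Eq.~(\ref{eq:cage}) give $J_{\eta\eta}=1/A$.

Let $\lambda=\Phi'/\Phi>0$. We have $\lambda'>-1$, because $1+\lambda'(t)$ is the variance of a standard Gaussian variable conditioned to be smaller than $t$. The weight is proportional to $\Phi'(t-v)\lambda(t)$, and its logarithmic derivative is $v-2t-\lambda$. This derivative has zero mean, so $2\zeta-v=\av{\lambda}>0$. Equation~(\ref{eq:F2}) then gives $F''/F'<-1/4$.

Two further integrations by parts give
\begin{align}
1&=\av{(t-v)(2t+\lambda-v)}\new
&=2(\zeta^2+\kappa_2)-v\zeta+\av{(t-v)\lambda}
\end{align}
and $\av{(t-v)\lambda}=2\av{\lambda'}>-2$. Thus $2(\zeta^2+\kappa_2)<3+v\zeta$. The last line of Eq.~(\ref{eq:moments}) is then smaller than $-F''/2+F'/2\Delta$. We sum over the neighbors, and use $\Delta>A(\eta)$ and Eq.~(\ref{eq:cage}). The result is $J_{\Delta\Delta}<-\frac12\nb{F''}+1/(4A^2)$, that is,
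\begin{align}
\frac{1}{2A^2}-J_{\Delta\Delta}>\frac R2 .
\end{align}

The constants can be evaluated by hand. The integrand of $L$ is smooth and decays rapidly, and the trapezoidal rule with unit step suffices. The required values are
\begin{center}
\begin{tabular}{cc|cc}
$t$ & $\Phi'^2/\Phi$ & $t$ & $\Phi'^2/\Phi$\\ \hline
$-4$ & $5.655\times10^{-4}$ & $1$ & $6.9591\times10^{-2}$\\
$-3$ & $1.4550\times10^{-2}$ & $2$ & $2.983\times10^{-3}$\\
$-2$ & $0.12813$ & $3$ & $1.967\times10^{-5}$\\
$-1$ & $0.36904$ & $4$ & $1.8\times10^{-8}$\\
$0$ & $0.31831$ & &
\end{tabular}
\end{center}
At $v=1.07395$, they give $L\simeq0.6897$, $\kappa_1\simeq0.1428$, $\kappa_2\simeq0.707$ and $\kappa_3\simeq-0.074$. As a check, these values reproduce $v\zeta\simeq1.000$ and the known density $\hp_d=2e^{\Delta/2}/(vL)\simeq4.807$. The values quoted for Eq.~(\ref{eq:binary}) follow from the same rule.

\section{A second derivation of the stiffness}
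\label{app:check}

The last term of Eq.~(\ref{eq:gammam}) changes sign when $m$ is continued below two. We check its value for narrow mixtures with the state following formula of Ref.~\cite{rainone}, applied to one particle. The problem is similar to that of the random Lorentz gas~\cite{rlg}.

Equilibrate a particle of size $\eta=0$ among neighbors with cage size $A'$, and then change its size to $\eta$. Its entropy per dimension is the stationary value over $A$ and $A_r$ of
\begin{align}
f&=\frac12\left(\log A+\frac{A_r}{A}\right)+\hp\,e^\eta\new
&\quad+\hp\int dy\,e^y\,Q(y;A'+A_r)\log Q(y-\eta;A'+A).
\end{align}
Here $A_r$ is the reduced squared distance between the cage center and the initial position. The term $\hp e^\eta$ is the chemical potential that maintains the composition of the liquid.

At $\eta=0$, the stationary point is $A_r=A$, with $A$ given by Eq.~(\ref{eq:cage}), and $f_\eta=0$. Let $U=1/(2A^2)-J_{\Delta\Delta}$. Using Eq.~(\ref{eq:one}), the second derivatives at this point are
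\begin{align}
f_{AA}&=U,& f_{AA_r}&=-U,& f_{A_rA_r}&=U-R,\new
f_{A\eta}&=-J_{\eta\Delta},& f_{A_r\eta}&=J_{\eta\Delta},& f_{\eta\eta}&=-J_{\eta\eta}.
\end{align}
The linear response to a small $\eta$ is $\delta A=J_{\eta\Delta}\eta/U$ and $\delta A_r=0$. Therefore
\begin{align}
-\frac{d^2f}{d\eta^2}=J_{\eta\eta}+\frac{J_{\eta\Delta}^2}{U},
\end{align}
in agreement with Eq.~(\ref{eq:gamma}).

\end{document}
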